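\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=violet, citecolor=teal]{hyperref}

\title{The Kuranishi family of an LVM threefold\\ of type $(2,6,4)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dev}{\mathrm{Dev}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Diag{Diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
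\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremIntro}{Theorem}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}

\begin{document}

\maketitle

\begin{abstract}
Madera showed that the Kuranishi family of an LVM manifold of type $(2,6,4)$ is obtained by deforming a representation of $\Z^2$ in the group of resonant transformations. We give a short proof, which is the same for all types of resonances. The contraction principle conjugates the deformed actions to the initial one, and a Poincar\'e--Dulac argument gives versality. No cohomology group of the manifold and no obstruction is computed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of \cite{Mad25}. An LVM manifold $N$ of type $(2,6,4)$ is a compact quotient of $V=\C^*\times(\C^2\setminus\{0\})$ by a linear diagonal action $\rho_N$ of $\Z^2$. Let $G$ be the associated Lie group of resonant transformations of $V$ (see Definition \ref{def:res}), denoted by $G_N$ in \cite{Mad25}. The theorem is the following.

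\begin{TheoremIntro}\label{thm:main}
(\cite{Mad25}, Theorem 1; Theorems \ref{thm:action} and \ref{thm:kur} below) Every homomorphism in some open neighborhood $U$ of $\rho_N$ in $\Hom(\Z^2,G)$ makes $\Z^2$ act freely, properly and cocompactly on $V$. The quotients form a family over $U$, whose germ at $\rho_N$ is the Kuranishi family of $N$.
\end{TheoremIntro}

The second result of \cite{Mad25} concerns the $(G,V)$-structures close to the canonical one on $N$. They are parametrized by their holonomies in $\Hom(\Z^3,G)$, and each of them induces a complex structure. We recover this result in the last section, as a consequence of Theorem \ref{thm:main}.

\begin{TheoremIntro}\label{thm:second}
(\cite{Mad25}, Theorem 2; Corollary \ref{cor:cone} and Theorem \ref{thm:geom} below) The germ of the forgetful map from $\Hom(\Z^3,G)$ to the Kuranishi space of $N$ is analytic and onto, with smooth fibers of dimension $3$, $4$ or $5$. Each fiber contains exactly one uniformizable structure, and this structure is complete. The two germs are smooth exactly when $N$ is non-resonant, and the map is then a submersion.
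\end{TheoremIntro}

\subsection{Deformations of LVM manifolds}

Meersseman \cite{Mee00} deformed LVM manifolds by moving the parameters of their construction. He proved that this gives the Kuranishi family under hypotheses that exclude the type $(2,6,4)$. For Hopf manifolds, Wehler \cite{Weh81} in dimension $2$ and Haefliger \cite{Hae85} in general described the versal family by means of resonant polynomial maps. Theorem \ref{thm:main} is the analogue for two commuting generators, and the commutation relation can make the base singular.

Recently, Katzarkov, Lee, Lupercio and Meersseman \cite{KLLM26} used Laurent expansions to compute the cohomology of the tangent sheaf for a much larger class of LVM manifolds. Their criterion for versality covers the non-resonant case. It produces a smooth base, so it does not apply to the resonant threefolds. For these, the only earlier proof we know is that of \cite{Mad25}.

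In that proof, the resonances are classified, the generators are made triangular, and properness is checked by a case study of divergent sequences. Cocompactness comes from the Ehresmann--Thurston principle. For versality, one computes the cohomology of the tangent sheaf, the Kodaira--Spencer map, the first obstruction and the nearby developing maps. One then compares two sheaves of non-abelian groups, following Ghys \cite{Ghy95}, and concludes with Artin's approximation theorem.

\subsection{Description of the proof}

We replace these steps with three arguments.

\begin{enumerate}
\item Since $N$ is compact, no non-constant function $|z_1|^{t_1}|z_2|^{t_2}|z_3|^{t_3}$ on $V$ is invariant. This excludes small divisors (Lemma \ref{lem:div}).
\item An explicit map intertwines $\rho_N$ with any nearby action, and inverting it is a fixed point problem for a contraction of $\R^2$. This gives freeness, properness and cocompactness at once (Theorem \ref{thm:action}).
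\item On a deformation of finite order, the coordinates of $V$ extend to coordinates in which both generators are resonant (Proposition \ref{prop:nf}). This forces the map from $U$ to the Kuranishi space to be an isomorphism of germs (Theorem \ref{thm:kur}).
\end{enumerate}

Apart from textbook facts, the proof of Theorem \ref{thm:main} uses only the existence of the Kuranishi family. No result of \cite{Mad25} is used.

The techniques have well-known sources. The removal of non-resonant terms order by order is the method of Poincar\'e and Dulac (see \cite{Arn88}), and dividing by the larger of the available divisors is standard for commuting maps (see \cite{Mos90}). The induction over finite-dimensional algebras and the final comparison of local rings follow Schlessinger \cite{Sch68}. Fixed points of contractions were used to study proper actions, in other geometries, by Gu\'eritaud and Kassel \cite{GK17} and by Danciger, Gu\'eritaud and Kassel \cite{DGK20}. The formula for the developing map in Section \ref{sec:geom} appears in \cite{Mad25}.

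\section{LVM manifolds of type (2,6,4)}

\subsection{Resonances}

We write $N=V/\langle A,B\rangle$ and $\rho_N(r,s)=A^rB^s$, with
$$
A=\Diag(\alpha_1,\alpha_2,\alpha_3),\qquad B=\Diag(\beta_1,\beta_2,\beta_3).
$$
This presentation comes from \cite{BM06}, Lemma 12.1, and is the setting of Theorem \ref{thm:main}. All that we use about it is that the action $\rho_N$ is free, proper and cocompact.

The manifold $V$ is covered by the two invariant Stein open sets
$$
V'=\C^*\times\C^*\times\C,\qquad V''=\C^*\times\C\times\C^*.
$$
A holomorphic map $\xi:V'\cap V''=(\C^*)^3\to\C^3$ has a normally convergent Laurent expansion $\xi=\sum\xi_{j,p}z^pe_j$, where $p\in\Z^3$ and $(e_1,e_2,e_3)$ is the standard basis. It extends to $V'$ exactly when $p_3\geq0$ in all its monomials, and to $V''$ exactly when $p_2\geq0$ in all of them. Hence it extends to $V$ exactly when its exponents lie in
$$
P:=\Z\times\N\times\N,\qquad \N=\{0,1,2,\dots\}.
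$$
The operators
$$
L_A\xi=\xi\circ A-A\xi,\qquad L_B\xi=\xi\circ B-B\xi
$$
multiply the monomial $z^pe_j$ by $\alpha^p-\alpha_j$ and by $\beta^p-\beta_j$ respectively.

\begin{Definition}\label{def:res}
A monomial $z^pe_j$ with $p\in P$ is \textbf{resonant} if $\alpha^p=\alpha_j$ and $\beta^p=\beta_j$. The manifold $N$ is \textbf{non-resonant} if the only such monomials are the \textbf{trivial} ones, $z_je_j$. We denote by $\g$ the space of holomorphic maps $V\to\C^3$ all of whose monomials are resonant, that is, of those commuting with $A$ and $B$. The automorphisms of $V$ that belong to $\g$ form the group $G$ of \textbf{resonant transformations}.
\end{Definition}

\begin{Lemma}\label{lem:div}
\begin{enumerate}[label=(\roman*)]
\item If $p\in P$ and $p\neq0$, then $(\alpha^p,\beta^p)\neq(1,1)$.
\item There are finitely many resonant monomials. There is a constant $c>0$ such that every other monomial $z^pe_j$ with $p\in P$ satisfies $\max(|\alpha^p-\alpha_j|,|\beta^p-\beta_j|)\geq c$.
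\end{enumerate}
\end{Lemma}

\begin{proof}
For $t$ in the closed cone $\R\times\R_{\geq0}\times\R_{\geq0}$, set $\ell(t)=\sum_jt_j(\log|\alpha_j|,\log|\beta_j|)\in\R^2$. If $\ell(t)=0$, the continuous function $|z_1|^{t_1}|z_2|^{t_2}|z_3|^{t_3}$ on $V$ descends to $N$. It is then bounded, which forces $t=0$. This proves (i).

By homogeneity, $|\ell(t)|/|t|$ has a positive lower bound on the cone minus the origin. So a compact subset of $(\C^*)^2$ contains $(\alpha^p,\beta^p)$ for only finitely many $p\in P$. Taking a compact neighborhood of the three points $(\alpha_j,\beta_j)$ gives (ii).
\end{proof}

\begin{Lemma}\label{lem:solve}
Let $\xi,\eta:V\to\C^3$ be holomorphic maps without resonant monomials such that $L_B\xi=L_A\eta$. Then $\xi=L_A\zeta$ and $\eta=L_B\zeta$ for some holomorphic map $\zeta:V\to\C^3$.
\end{Lemma}

\begin{proof}
For each non-resonant monomial with $p\in P$, set
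$$
\zeta_{j,p}=\frac{\xi_{j,p}}{\alpha^p-\alpha_j}\quad\text{if }|\alpha^p-\alpha_j|\geq c,
\qquad
\zeta_{j,p}=\frac{\eta_{j,p}}{\beta^p-\beta_j}\quad\text{otherwise}.
$$
The series $\zeta=\sum\zeta_{j,p}z^pe_j$ converges on $V$, because $c|\zeta_{j,p}|\leq|\xi_{j,p}|+|\eta_{j,p}|$. It solves both equations, because $(\beta^p-\beta_j)\xi_{j,p}=(\alpha^p-\alpha_j)\eta_{j,p}$.
\end{proof}

\subsection{Group of resonant transformations}

The space $\g$ is finite-dimensional by Lemma \ref{lem:div}. Read as vector fields, its elements are the lifts of the holomorphic vector fields of $N$. They are therefore complete, and their flows lie in $G$. The time-one map $X\mapsto e^X$ is holomorphic from $\g$ to $\g$, and its differential at $0$ is the identity, so $G$ is a neighborhood of $\Id$ in $\g$. Composition on the right with an element of $G$ is a linear automorphism of $\g$. Hence \emph{$G$ is open in $\g$}. This is its structure of complex Lie group. Its Lie algebra is $\g$, up to a sign in the bracket that plays no role, and $A$ and $B$ are central.

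The space $\Hom(\Z^2,G)$ is the analytic subspace of $G^2$ with equation $f\circ g=g\circ f$. We do not need to know that it is reduced at $\rho_N$, although it is (see Corollary \ref{cor:cone}).

\begin{Lemma}\label{lem:exp}
Near the origin of $\g^2$, the equations $e^Xe^Y=e^Ye^X$ and $[X,Y]=0$ define the same analytic subspace. Thus the homomorphisms close to $\rho_N$ are the pairs $(Ae^X,Be^Y)$ with $X,Y$ small and $[X,Y]=0$.
\end{Lemma}

\begin{proof}
The first equation reads $\exp(e^{\ad X}Y)=\exp(Y)$, that is $e^{\ad X}Y-Y=0$, since $\exp$ is a local biholomorphism. The left-hand side is the image of $[X,Y]$ by the operator $\sum_{n\geq0}(\ad X)^n/(n+1)!$, which is invertible for small $X$.
\end{proof}

\section{Deformations of the complex structure}

\subsection{Kuranishi's theorem}

Let $(S,0)$ be a germ of complex space, possibly non-reduced. A \textbf{deformation} of $N$ over $S$ is a proper holomorphic map $\mathcal X\to S$ that is, locally on $\mathcal X$, a projection $S\times W\to S$ with $W$ open in $\C^3$, together with an identification of the fiber over $0$ with $N$. Isomorphisms of deformations respect this identification.

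\begin{TheoremLetter}\label{thm:A}
(\cite{Kur62}; see \cite{Gra74} for arbitrary bases) There is a deformation $\mathcal K\to K$ of $N$ with the following property. Every deformation of $N$ over a germ $S$ is isomorphic to $\varphi^*\mathcal K$ for some map of germs $\varphi:S\to K$, and the deformation determines the differential of $\varphi$ at $0$.
\end{TheoremLetter}

This deformation is the \textbf{Kuranishi family} of $N$, and $K$ is the \textbf{Kuranishi space}.

\subsection{Deformations of the action}

\begin{Theorem}\label{thm:action}
There are an open neighborhood $U$ of $\rho_N$ in $\Hom(\Z^2,G)$ and diffeomorphisms $F_\rho$ of $V$, for $\rho\in U$, such that $(\rho,z)\mapsto(\rho,F_\rho(z))$ is a homeomorphism of $U\times V$ and
$$
F_\rho\circ\rho_N(\gamma)=\rho(\gamma)\circ F_\rho\qquad\text{for all }\gamma\in\Z^2.
$$
In particular, every $\rho\in U$ acts freely, properly and cocompactly on $V$.
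\end{Theorem}

\begin{proof}
Since $\rho_N$ is proper and cocompact, there is a smooth real function $\chi$ with compact support on $V$ whose translates have sum $1$. The smooth map $u:V\to\R^2$ given by $u(z)=\sum_{\gamma\in\Z^2}\chi(\rho_N(-\gamma)z)\,\gamma$ satisfies
$$
u(\rho_N(\gamma)z)=u(z)+\gamma.
$$
The derivative $X\cdot u$ of $u$ along the real flow of $X\in\g$ is therefore $\rho_N$-invariant, hence bounded. It is $\R$-linear in $X$, so $|X\cdot u|\leq\kappa|X|$ on $V$ for some constant $\kappa$.

Let $U$ consist of the pairs $\rho=(Ae^X,Be^Y)$ of Lemma \ref{lem:exp} with $\kappa(|X|+|Y|)<1/2$. For such a pair, $\Phi_t=e^{t_1X+t_2Y}$ defines an action of $\R^2$ commuting with $\rho_N$, and $\rho(\gamma)=\Phi_\gamma\circ\rho_N(\gamma)$. We set
$$
F_\rho(z)=\Phi_{u(z)}(z).
$$
Then $F_\rho(\rho_N(\gamma)z)=\Phi_{u(z)+\gamma}(\rho_N(\gamma)z)=\rho(\gamma)F_\rho(z)$.

Given $y\in V$, the solutions of $F_\rho(z)=y$ are the points $z=\Phi_{-t}(y)$, where $t\in\R^2$ satisfies
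$$
t=u(\Phi_{-t}(y)).
$$
The partial derivatives in $t$ of the right-hand side are values of $-X\cdot u$ and $-Y\cdot u$, so it is a $\frac12$-Lipschitz map of $\R^2$. It has a unique fixed point, which depends continuously on $(\rho,y)$, and smoothly on $y$ by the Implicit Function Theorem. This gives the required inverse.
\end{proof}

It follows that $\Z^2$ acts freely and properly on $U\times V$, and that the holomorphic map
$$
\mathcal M:=(U\times V)/\Z^2\longrightarrow U
$$
is topologically the projection $U\times N\to U$. So this map is proper, and it is a deformation of $N$.

\subsection{Normal form at finite order}

Let $R$ be a finite-dimensional local $\C$-algebra with maximal ideal $\m$, and let $S=\Spec R$ be the corresponding one-point complex space. Since $G$ is open in $\g$, a map of germs $S\to(U,\rho_N)$ is a pair $f,g\in\g\otimes R$ that reduces to $A,B$ modulo $\m$ and satisfies $f\circ g=g\circ f$. The pullback of $\mathcal M$ by this map is $(S\times V)/\langle f,g\rangle$.

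\begin{Proposition}\label{prop:nf}
Every deformation $\mathcal X$ of $N$ over $S=\Spec R$ is a pullback of $\mathcal M$.
\end{Proposition}

\begin{proof}
The topological space underlying $\mathcal X$ is $N$. Pulling its structure sheaf back to $V$, we write $\mathcal X=\mathcal V/\langle a,b\rangle$, where $\mathcal V$ is a space over $S$ with central fiber $V$, and $a,b$ are commuting automorphisms over $S$ that extend $A,B$. A triple $w$ of functions on $\mathcal V$ that reduces to $z=(z_1,z_2,z_3)$ modulo $\m$ defines an isomorphism $\mathcal V\to S\times V$, because $\mathcal V$ is locally a product and $\m$ is nilpotent. It is thus enough to find such a triple, and $f,g\in\g\otimes R$, with
\begin{equation}\label{eq:nf}
w\circ a=f(w),\qquad w\circ b=g(w).
\end{equation}
Indeed, $f$ and $g$ then reduce to $A$ and $B$, and they commute since $a$ and $b$ do.

We argue by induction on $\dim R$, the case $R=\C$ being clear. Choose $\eps\neq0$ in $\m$ with $\eps\m=0$. As $\mathcal V$ is locally a product, we have the exact sequence
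$$
0\longrightarrow\OO_V\overset{\eps}{\longrightarrow}\OO_{\mathcal V}\longrightarrow\OO_{\mathcal V}/\eps\OO_{\mathcal V}\longrightarrow0.
$$
By induction, \eqref{eq:nf} has a solution $(\bar w,\bar f,\bar g)$ over $R/(\eps)$. We lift $\bar f,\bar g$ to $f,g\in\g\otimes R$. Any lift $w$ of $\bar w$ over an invariant open set satisfies
\begin{equation}\label{eq:err}
w\circ a=f(w)+\eps\xi,\qquad w\circ b=g(w)+\eps\eta,
\end{equation}
where $\xi,\eta$ are holomorphic maps from this open set to $\C^3$. We call $(\xi,\eta)$ the \textbf{error} of $w$. Since $\eps\m=0$, we have $f(w+\eps\zeta)=f(w)+\eps A\zeta$ and $(\eps\zeta)\circ a=\eps\,\zeta\circ A$, and likewise for $g$ and $b$. Therefore
\begin{equation}\label{eq:rule}
\text{adding $\eps\zeta$ to $w$ adds $(L_A\zeta,L_B\zeta)$ to its error.}
\end{equation}

\textbf{Step 1: There is a lift over $V$.}
By Cartan's Theorem B, $\bar w$ has lifts $w'$ over $V'$ and $w''$ over $V''$. Let $(\xi',\eta')$ and $(\xi'',\eta'')$ be their errors, and write $w'-w''=\eps\theta$ on $(\C^*)^3$. By \eqref{eq:rule},
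$$
L_A\theta=\xi'-\xi'',\qquad L_B\theta=\eta'-\eta''.
$$
A monomial $z^pe_j$ with $p_2<0$ and $p_3<0$ does not occur in the right-hand sides. By Lemma \ref{lem:div}(i) applied to $e_j-p$, it is not killed by both $L_A$ and $L_B$. So it does not occur in $\theta$. We can thus split $\theta=\theta'-\theta''$, with $\theta'$ holomorphic on $V'$ and $\theta''$ holomorphic on $V''$. The lifts $w'-\eps\theta'$ and $w''-\eps\theta''$ glue to a lift $w$ over $V$.

\textbf{Step 2: The error can be removed.}
Let $(\xi,\eta)$ be the error of $w$. After moving the resonant terms of $\eps\xi$ and $\eps\eta$ into $f$ and $g$, we may assume that $\xi$ and $\eta$ have no resonant monomials. From \eqref{eq:err} we get
\begin{align*}
w\circ a\circ b&=f(g(w))+\eps(A\eta+\xi\circ B),\\
w\circ b\circ a&=g(f(w))+\eps(B\xi+\eta\circ A).
\end{align*}
Since $a$ and $b$ commute, this gives, in the coordinates $w$,
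$$
f\circ g-g\circ f=\eps(L_A\eta-L_B\xi).
$$
The left-hand side commutes with $A$ and $B$, so all its monomials are resonant. The right-hand side has no resonant monomial. Hence both vanish. Lemma \ref{lem:solve} gives $\zeta$ with $(L_A\zeta,L_B\zeta)=(\xi,\eta)$, and by \eqref{eq:rule} the triple $w-\eps\zeta$ satisfies \eqref{eq:nf}.
\end{proof}

\subsection{Kuranishi family}

\begin{Theorem}\label{thm:kur}
The germ of $\mathcal M\to U$ at $\rho_N$ is the Kuranishi family of $N$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:A}, we have $\mathcal M\cong\varphi^*\mathcal K$ for a map of germs $\varphi:(U,\rho_N)\to K$. We show that the homomorphism of local rings $\varphi^*:\OO_K\to\OO_U$ is bijective.

\textbf{It is onto.} A tangent vector to $U$ at $\rho_N$ is a pair $(A+\eps\xi,B+\eps\eta)$ over $\C[\eps]/(\eps^2)$, with $\xi,\eta\in\g$. If $d\varphi$ kills it, the corresponding deformation is trivial. A trivialization lifts to a map $z\mapsto z+\eps\zeta(z)$, with $\zeta$ holomorphic on $V$, that conjugates $(A,B)$ to this pair. This means that $\xi=L_A\zeta$ and $\eta=L_B\zeta$. But $L_A\zeta$ and $L_B\zeta$ have no resonant monomials, so $\xi=\eta=0$. Thus $d\varphi$ is injective. Hence $\varphi$ is an embedding of germs, that is, $\varphi^*$ is onto.

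\textbf{It is one-to-one.} Let $\m$ be the maximal ideal of $\OO_K$. For $n\geq1$, set $R=\OO_K/\m^{n+1}$ and let $\iota:\Spec R\to K$ be the inclusion. Proposition \ref{prop:nf} gives a map $\psi:\Spec R\to U$ such that
$$
\iota^*\mathcal K\cong\psi^*\mathcal M\cong(\varphi\circ\psi)^*\mathcal K.
$$
By Theorem \ref{thm:A}, the maps $\varphi\circ\psi$ and $\iota$ have the same differential. So $\psi^*\circ\varphi^*:\OO_K\to R$ induces an endomorphism of the algebra $R$ that is the identity on $\m/\m^2$. Such an endomorphism is onto, hence bijective since $\dim R$ is finite. It follows that $\ker\varphi^*\subset\m^{n+1}$. This holds for all $n$, so $\ker\varphi^*=0$ by Krull's intersection theorem.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{Resonant structures}\label{sec:geom}

This section makes the base $U$ explicit and deduces Theorem \ref{thm:second}.

\subsection{The representation varieties}

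For $k=2,3$, let $C_k\subset\g^k$ be the germ at $0$ of the space defined by the equations $[X_i,X_j]=0$. By Lemma \ref{lem:exp}, the exponential identifies $C_2$ with the germ of $U$ at $\rho_N$, and $C_3$ with the germ of $\Hom(\Z^3,G)$ at $(A,B,\Id)$. Let $d=\dim G$, so that $N$ is non-resonant exactly when $d=3$.

\begin{Lemma}\label{lem:lie}
The only resonant monomial $z^pe_1$ is $z_1e_1$, and $d\leq5$. Moreover, $\g=\mathfrak z\oplus\mathfrak h$, where $\mathfrak z$ is central of dimension $2$ and the bracket $\Lambda^2\mathfrak h\to\g$ is injective.
\end{Lemma}

\begin{proof}
If $d=3$, then $\g$ is abelian and any line $\mathfrak h$ works. Otherwise, call $m=p-e_j$ the weight of a non-trivial resonant monomial $z^pe_j$. By Lemma \ref{lem:div}(i), an integer combination of weights that lies in $P\cup(-P)$ is zero. So either $j=3$ and $m=(r,s,-1)$, or $j=2$ and $m=(r,-1,s)$, with $s\geq1$ in both cases. The difference of two weights of the same kind, and the sum of two weights of different kinds, lie in $P\cup(-P)$ and therefore vanish. Hence there is either a single non-trivial monomial, or two with opposite weights, $z_1^rz_2e_3$ and $z_1^{-r}z_3e_2$.

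The bracket with the diagonal field $\sum t_jz_je_j$ multiplies a monomial of weight $m$ by $\sum t_jm_j$. Let $\mathfrak z$ be the plane of diagonal fields for which this number is zero. Let $\mathfrak h$ be spanned by $z_2e_2-z_3e_3$ and the non-trivial monomials. Then $\mathfrak h$ is the non-abelian algebra of dimension $2$ or $\mathfrak{sl}_2(\C)$, and in both cases the bracket is injective on $\Lambda^2\mathfrak h$.
\end{proof}

\begin{Corollary}\label{cor:cone}
The germ $C_k$ is the product of $\C^{2k}$ with the cone of $k\times(d-2)$ matrices of rank at most $1$. It is reduced, and it is smooth exactly when $N$ is non-resonant, in which case $C_k=\g^k$. The fibers of the projection $C_3\to C_2$ are open sets of vector spaces of dimension $3$ or $d$.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:lie}, the ideal of $C_k$ is generated by the $2\times2$ minors of the matrix of the $\mathfrak h$-components of $X_1,\dots,X_k$. This is the prime ideal of the cone over a Segre variety, and the cone is singular at $0$ unless $d-2=1$. The fiber over $(X,Y)$ is the centralizer of $X$ and $Y$. It is $\g$ if both lie in $\mathfrak z$, and the sum of $\mathfrak z$ and a line otherwise.
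\end{proof}

\subsection{Geometrization}

A \textbf{$(G,V)$-structure} on a manifold $M$ consists of a holonomy homomorphism $\pi_1(M)\to G$ and an equivariant local diffeomorphism $\Dev:\widetilde M\to V$. It is \textbf{uniformizable} if it identifies $M$ with the quotient of an open set $\Omega\subset V$ by a discrete subgroup of $G$ acting freely and properly, and \textbf{complete} if one can take $\Omega=V$. The following Ehresmann--Thurston principle is what gives a meaning to the forgetful map of Theorem \ref{thm:second}.

\begin{TheoremLetter}\label{thm:B}
(\cite{Gol88}) Fix a $(G,V)$-structure on a compact manifold. Every homomorphism close to its holonomy is the holonomy of a nearby structure, and two nearby structures with the same holonomy are isomorphic.
\end{TheoremLetter}

For $(X,Y)\in C_2$, we set $N_{X,Y}=V/\langle Ae^X,Be^Y\rangle$.

\begin{Theorem}\label{thm:geom}
There is an isomorphism from $C_3$ to the germ of $\Hom(\Z^3,G)$ at $(A,B,\Id)$ such that the $(G,V)$-structure attached to $(X,Y,Z)$ has underlying complex manifold $N_{X,Y}$. This structure is complete if $Z=0$, and is not uniformizable if $Z\neq0$.
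\end{Theorem}

\begin{proof}
Let $\pi(x)=(e^{2i\pi x_1},x_2,x_3)$ be the universal covering of $V$ by $\widetilde V=\C\times(\C^2\setminus\{0\})$, and let $T(x)=x+e_1$. By Lemma \ref{lem:lie}, the first component of $X\in\g$ is $2i\pi\lambda(X)z_1$ for a linear form $\lambda$. Fix logarithms of $\alpha_1$ and $\beta_1$. The group $\pi_1(N_{X,Y})\cong\Z^3$ is generated by the lifts of $Ae^X$ and $Be^Y$ that translate $x_1$ by
$$
\sigma=\frac{\log\alpha_1}{2i\pi}+\lambda(X)\qquad\text{and}\qquad\tau=\frac{\log\beta_1}{2i\pi}+\lambda(Y),
$$
together with $T$.

For $(X,Y,Z)\in C_3$, let $\widetilde Z$ be the lift of $Z$ to $\widetilde V$ and set $h(x)=e^{x_1\widetilde Z}(x)$. The first component of $h(x)$ is $(1+\lambda(Z))x_1$, so $h$ is a biholomorphism, with inverse $y\mapsto e^{-y_1\widetilde Z/(1+\lambda(Z))}(y)$. Since $Z$ commutes with $X$ and $Y$, the map
$$
\Dev(x):=\pi(h(x))=e^{x_1Z}(\pi(x))
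$$
is a holomorphic developing map on $N_{X,Y}$, with holonomy $(Ae^{X+\sigma Z},Be^{Y+\tau Z},e^Z)$.

The map $(X,Y,Z)\mapsto(X+\sigma Z,Y+\tau Z,Z)$ has invertible differential at $0$ and preserves the ideal generated by the components of the three brackets. It is therefore an automorphism of $C_3$, and the holonomy gives the required isomorphism of germs. Carried to $N$ by the diffeomorphisms $F_\rho$, our structures vary continuously with $(X,Y,Z)$, so they are the nearby structures of Theorem \ref{thm:B}.

If $Z=0$, then $\Dev=\pi$ and the structure is complete. Conversely, suppose that it is uniformizable. Then the covering $q:\widetilde V\to N_{X,Y}$ factors through $\Dev$, so $q$ is invariant under $h^{-1}Th$, and hence under $T^{-1}h^{-1}Th$. This last map tends to the identity as $Z\to0$, and $U\times\widetilde V\to\mathcal M$ is locally injective. For small $(X,Y,Z)$, the map $T^{-1}h^{-1}Th$ is therefore the identity on a ball, hence everywhere. Thus $\Dev\circ T=\Dev$, which gives $e^Z=\Id$ and $Z=0$.
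\end{proof}

In these coordinates the forgetful map is the projection $C_3\to C_2$, and $C_2$ is the Kuranishi space by Theorem \ref{thm:kur}. Theorem \ref{thm:second} now follows from Corollary \ref{cor:cone} and Theorem \ref{thm:geom}.

\begin{thebibliography}{KLLM26}
\footnotesize

\bibitem[Arn88]{Arn88} V. I. Arnold. \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}. Second edition, Springer, 1988.

\bibitem[BM06]{BM06} F. Bosio and L. Meersseman. Real quadrics in $\C^n$, complex manifolds and convex polytopes. \emph{Acta Math.}, 197:53--127, 2006.

\bibitem[DGK20]{DGK20} J. Danciger, F. Gu\'eritaud and F. Kassel. Proper affine actions for right-angled Coxeter groups. \emph{Duke Math. J.}, 169:2231--2280, 2020.

\bibitem[Ghy95]{Ghy95} \'E. Ghys. D\'eformations des structures complexes sur les espaces homog\`enes de $\mathrm{SL}(2,\C)$. \emph{J. Reine Angew. Math.}, 468:113--138, 1995.

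\bibitem[GK17]{GK17} F. Gu\'eritaud and F. Kassel. Maximally stretched laminations on geometrically finite hyperbolic manifolds. \emph{Geom. Topol.}, 21:693--840, 2017.

\bibitem[Gol88]{Gol88} W. M. Goldman. Geometric structures on manifolds and varieties of representations. \emph{Contemp. Math.}, 74:169--198, 1988.

\bibitem[Gra74]{Gra74} H. Grauert. Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume. \emph{Invent. Math.}, 25:107--142, 1974.

\bibitem[Hae85]{Hae85} A. Haefliger. Deformations of transversely holomorphic flows on spheres and deformations of Hopf manifolds. \emph{Compositio Math.}, 55:241--251, 1985.

\bibitem[KLLM26]{KLLM26} L. Katzarkov, K.-S. Lee, E. Lupercio and L. Meersseman. Dolbeault--Hochster theory of polytopal LVM manifolds. arXiv:2609.37936, 2026.

\bibitem[Kur62]{Kur62} M. Kuranishi. On the locally complete families of complex analytic structures. \emph{Ann. of Math.}, 75:536--577, 1962.

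\bibitem[Mad25]{Mad25} M. Madera. Deformations of geometric structures on a subclass of LVM threefolds. arXiv:2508.03629, 2025.

\bibitem[Mee00]{Mee00} L. Meersseman. A new geometric construction of compact complex manifolds in any dimension. \emph{Math. Ann.}, 317:79--115, 2000.

\bibitem[Mos90]{Mos90} J. Moser. On commuting circle mappings and simultaneous Diophantine approximations. \emph{Math. Z.}, 205:105--121, 1990.

\bibitem[Sch68]{Sch68} M. Schlessinger. Functors of Artin rings. \emph{Trans. Amer. Math. Soc.}, 130:208--222, 1968.

\bibitem[Weh81]{Weh81} J. Wehler. Versal deformation of Hopf surfaces. \emph{J. Reine Angew. Math.}, 328:22--32, 1981.

\end{thebibliography}

\end{document}
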